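\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\earev}{\textsc{EARev}}
\newcommand{\tail}{\textsc{Tail}}
\newcommand{\ip}{\textsc{ItemPricing}}
\newcommand{\seq}{\textsc{SeqItemPricing}}
\newcommand{\bm}{\textsc{BuyMany}}

\title{Sequential Item Pricing for Subadditive Buyers:\\ A Short Proof via Random Markups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
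\maketitle

\begin{abstract}
We consider selling $m$ items to independent buyers with arbitrary distributions over subadditive valuations. Chawla, Christou, Dang, Huang, Kehne and Rezvan proved that sequential item pricing approximates the ex ante item pricing revenue within a factor of $O(\log m)$. Their proof constructs a multi-dimensional online contention resolution scheme. We give a short, elementary proof that needs no such scheme.

We analyze two explicit pricings. One adds a random markup to fixed base prices. The other averages each ex ante price with the total ex ante revenue. A mixture of the two achieves the factor $4\log_2 m+14$. All its prices are drawn before the first buyer arrives, and they do not depend on the arrival order.
\end{abstract}

\section{Introduction}

A seller has one copy of each of $m$ items and meets $n$ buyers in turn. In a \emph{sequential item pricing}, she shows each buyer a price for every unsold item, and the buyer takes a favorite bundle. A natural benchmark for her revenue is the \emph{ex ante relaxation}, in which every buyer may choose among all items, provided that each item is sold at most once in expectation. How much revenue is lost by enforcing the supply constraint in every outcome?

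Chawla, Christou, Dang, Huang, Kehne and Rezvan~\cite{CCDHKR} showed that the loss is at most a factor of $O(\log m)$ for subadditive buyers, even if each buyer's values are arbitrarily correlated across items. This is the main result of their paper (Theorem~2 there). We reprove it in full generality, with an explicit constant and a simpler mechanism.

\begin{inftheorem}
For independent subadditive buyers, item prices drawn in advance earn a $1/(4\log_2m+14)$ fraction of the ex ante item pricing revenue, under every arrival order.
\end{inftheorem}

\subsubsection*{The proof through contention resolution}

The difficulty is that a buyer who finds some items missing may switch to an entirely different bundle. The switch can lower his payment, and it can use up items intended for later buyers.

The proof in~\cite{CCDHKR} has four parts. A \emph{revenue recovery scheme} rescales the ex ante prices to recover revenue from any subset of the items. A \emph{convex hull sampler} mixes these pricings over subsets, so that no item is sold too often. The resulting \emph{online contention resolution scheme} (OCRS) is run on each buyer in turn. Finally, since the loss depends on the ratio of the largest to the smallest price, prices are split into three ranges that are treated separately.

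\subsubsection*{Designing the prices}

We make no attempt to control how often an item is sold. Instead, we charge enough for each item that it does not matter who buys it. Let $r_j$ be the ex ante revenue of item $j$, let $R=\sum_jr_j$, and let $L\approx2\log_2m$. Item $j$ gets the \emph{base price} $r_j/L$. Each buyer also pays a per-item \emph{markup}, drawn afresh from $L$ geometrically spaced values.

If item $j$ is sold, its base price is already a $1/L$ fraction of $r_j$. If it is never sold, then it was available to every buyer, and by subadditivity it accounts for about $r_j$ of their utility. The random markup converts a $1/L$ fraction of that utility into revenue. Since the markup is additive, its range can be set in terms of $R$ alone, and ratios of ex ante prices never appear.

This argument misses only the part of a buyer's ex ante payment that exceeds $mR$. A second pricing collects half of that part. Both ideas have precedents, which we discuss in Section~\ref{sec:related}.

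\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{CCDHKR} & This paper\\ \hline
Approximation factor & $O(\log m)$ & $4\log_2m+14$\\ \hline
Prices are computed by & the convex hull sampler & two formulas\\ \hline
Prices depend on earlier sales & yes & no\\ \hline
\end{tabular}
\caption{The two constructions, each starting from an ex ante solution.}
\end{table}

\subsubsection*{Overview of the paper}

Section~\ref{sec:defs} defines the two pricings and derives the theorem from one lemma about each. Sections~\ref{sec:markup} and~\ref{sec:tail} prove the lemmas, using no outside results. Sections~\ref{sec:comp}--\ref{sec:concl} discuss computation, related work and open problems. Appendix~\ref{sec:ocrs}, which the main proof does not need, shows that the OCRS also follows from the markup argument.

\section{Definitions and an Outline of the Proof}\label{sec:defs}

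Buyer $i\in[n]$ has a valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is drawn from $\D_i$, independently of the other buyers, and we write $\D=\D_1\times\dots\times\D_n$. A valuation $v$ is \emph{subadditive} if $v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y\subseteq[m]$.

An \emph{item pricing} is a vector $p\in[0,\infty]^m$, and $p(T)=\sum_{j\in T}p_j$. A buyer who is offered a set $S$ at prices $p$ \emph{demands} a set $T\subseteq S$ maximizing $v(T)-p(T)$, and pays $p(T)$. Ties may be broken by any fixed rule. We write $\rev(\D,M)$ for the expected revenue of a mechanism $M$, and $\rev(\D,\seq)$ for its supremum over randomized sequential item pricings. We write $a^+=\max\{a,0\}$.

\subsection{The Ex Ante Benchmark}

\begin{definition}
Let $p_1,\dots,p_n$ be random item pricings, independent of each other and of the valuations. Let $A_i$ be the set that buyer $i$ demands from $[m]$ at prices $p_i$. The pricings form an \emph{ex ante solution} if
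\begin{equation}\label{eq:exante}
\sum_{i=1}^n\Pr[j\in A_i]\le1\qquad\text{for every item }j.
\end{equation}
The revenue of the solution is $R=\sum_i\E[p_i(A_i)]$. The supremum of $R$ over all ex ante solutions is $\earev(\D,\ip)$.
\end{definition}

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
If $\D_1,\dots,\D_n$ are distributions over subadditive valuations on $m$ items, then
\[
\earev(\D,\ip)\le(4\log_2m+14)\cdot\rev(\D,\seq).
\]
Moreover, for every ex ante solution with finite revenue $R$, there are random prices, drawn in advance, that earn at least $R/(4\log_2m+14)$ under every fixed arrival order.
\end{theorem}

Let $\earev(\D,\bm)$ be the analogous benchmark in which each buyer faces a random buy-many mechanism. Chawla, Rezvan, Teng and Tzamos~\cite[Theorem~1.2]{CRTT} proved that $\earev(\D,\bm)\le O(\log m)\cdot\earev(\D,\ip)$ for all independent value distributions. As in~\cite{CCDHKR}, combining the two bounds gives the following.

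\begin{corollary}\label{cor:bm}
For subadditive buyers, $\earev(\D,\bm)\le O(\log^2m)\cdot\rev(\D,\seq)$.
\end{corollary}

\subsection{Two Pricings}

Fix an ex ante solution with $0<R<\infty$. Define
\[
r_{ij}=\E\big[p_{ij}\one[j\in A_i]\big],\qquad r_j=\sum_ir_{ij},\qquad L=\lceil2\log_2m\rceil+4,\qquad\eps=\frac{R}{4m}.
\]
Then $\sum_jr_j=R$. Both mechanisms below offer each buyer all the unsold items.

\begin{description}
\item[Markup pricing $M_1$.] For each buyer $i$, draw $k_i$ independently and uniformly from $\{0,\dots,L-1\}$. The price of item $j$ for buyer $i$ is $r_j/L+2^{k_i}\eps$.
\item[Tail pricing $M_2$.] For each buyer $i$, draw $p_i$ as in the ex ante solution. The price of item $j$ for buyer $i$ is $(p_{ij}+R)/2$.
\end{description}

The analysis involves one more quantity, the \emph{tail} of the ex ante payments:
\[
\tau_i=\big(p_i(A_i)-mR\big)^+,\qquad\tail=\sum_i\E[\tau_i]\le R.
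\]
Neither mechanism refers to the arrival order, so we may assume that the order is $1,\dots,n$.

\begin{lemma}\label{lem:markup}
For subadditive buyers, $L\cdot\rev(\D,M_1)\ge R/2-\tail$.
\end{lemma}

\begin{lemma}\label{lem:tail}
For arbitrary buyers, $2\cdot\rev(\D,M_2)\ge\tail$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding the two lemmas gives
\[
L\cdot\rev(\D,M_1)+2\cdot\rev(\D,M_2)\ge R/2.
\]
Run $M_1$ with probability $L/(L+2)$, and $M_2$ otherwise. This earns at least $R/(2L+4)$, and $2L+4\le4\log_2m+14$. The case $R=0$ is trivial. If $R=\infty$, then $\E[p_i(A_i)]=\infty$ for some $i$, and serving only that buyer earns infinite revenue. Taking the supremum over ex ante solutions finishes the proof.
\end{proof}

\section{Revenue from Random Markups (Proof of Lemma~\ref{lem:markup})}\label{sec:markup}

We start with a single buyer. The following claim is the doubling argument of Balcan, Blum and Mansour~\cite{BBM}, applied on top of base prices.

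\begin{claim}\label{c:doubling}
Fix a valuation $v$, a set $S$, base prices $c\in\mathbb{R}_{\ge0}^m$, a real $\eps>0$ and an integer $L\ge1$. For $0\le k<L$, let $t_k=2^k\eps$, and let $T_k$ be demanded from $S$ at the prices $(c_j+t_k)_j$. Then, for every $B\subseteq S$,
\[
\sum_{k=0}^{L-1}t_k|T_k|\ \ge\ \min\big\{v(B)-c(B)-\eps|B|,\ t_{L-1}\big\}.
\]
\end{claim}

\begin{proof}
If $T_{L-1}\ne\emptyset$, the last term of the sum is at least $t_{L-1}$. Otherwise, let $u_k=v(T_k)-c(T_k)-t_k|T_k|$ be the buyer's utility at markup $t_k$, so that $u_{L-1}=0$. At markup $t_{k+1}=2t_k$ the buyer could still take $T_k$, so $u_k-u_{k+1}\le t_k|T_k|$. Summing over $k<L-1$ gives $\sum_kt_k|T_k|\ge u_0\ge v(B)-c(B)-\eps|B|$.
\end{proof}

Subadditivity is used only through the following observation, which also underlies~\cite[Section~3]{CCDHKR}. For every $B\subseteq A_i$, the buyer weakly prefers $A_i$ to $A_i\setminus B$ at prices $p_i$. Therefore
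\begin{equation}\label{eq:support}
p_i(B)\le v_i(A_i)-v_i(A_i\setminus B)\le v_i(B).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:markup}]
Let $c_j=r_j/L$. In a run of $M_1$, let $S_i$ be the set of items available to buyer $i$, and let $Y_i$ be the total markup that he pays. Let $s_j$ be the probability that item $j$ is eventually sold. Separating base prices from markups,
\begin{equation}\label{eq:split}
L\cdot\rev(\D,M_1)=\sum_jr_js_j+L\sum_i\E[Y_i].
\end{equation}

For the analysis only, also draw the ex ante pricings $p_i$. The set $S_i$ is determined by the valuations and markups of earlier buyers, so $S_i$, $(v_i,p_i)$ and $k_i$ are mutually independent. Condition on $S_i$ and $(v_i,p_i)$, and apply Claim~\ref{c:doubling} with $B=A_i\cap S_i$. Using~\eqref{eq:support} and $2^{L-1}\eps\ge mR$, we get
\begin{align*}
L\cdot\E[Y_i\mid S_i,v_i,p_i]
&\ge\min\big\{p_i(A_i\cap S_i)-c(A_i)-\eps|A_i|,\ mR\big\}\\
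&\ge p_i(A_i\cap S_i)-c(A_i)-\eps|A_i|-\tau_i.
\end{align*}
The second line holds because $\min\{a,mR\}=a-(a-mR)^+\ge a-\tau_i$ whenever $a\le p_i(A_i)$.

Now take expectations and sum over $i$. An item that is never sold lies in every $S_i$, so independence gives
\[
\sum_i\E[p_i(A_i\cap S_i)]=\sum_{i,j}r_{ij}\Pr[j\in S_i]\ge\sum_jr_j(1-s_j).
\]
By~\eqref{eq:exante} and $L\ge4$,
\[
\sum_i\E\big[c(A_i)+\eps|A_i|\big]\le\sum_j(c_j+\eps)=\frac RL+\frac R4\le\frac R2.
\]
Substituting into~\eqref{eq:split},
\[
L\cdot\rev(\D,M_1)\ge\sum_jr_js_j+\sum_jr_j(1-s_j)-\frac R2-\tail=\frac R2-\tail.\qedhere
\]
\end{proof}

\section{Revenue from the Tail (Proof of Lemma~\ref{lem:tail})}\label{sec:tail}

We count only the first purchase made under $M_2$. Suppose that nothing has been sold when buyer $i$ arrives, and let $T$ be the set that he demands. As in~\cite[Section~6]{CCDHKR}, we compare his choices under the two pricings:
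\begin{align*}
v_i(A_i)-p_i(A_i)&\ge v_i(T)-p_i(T),\\
v_i(T)-\tfrac12\big(p_i(T)+R|T|\big)&\ge v_i(A_i)-\tfrac12\big(p_i(A_i)+R|A_i|\big).
\end{align*}
Adding these gives $p_i(T)-R|T|\ge p_i(A_i)-R|A_i|$. Hence $p_i(T)\ge p_i(A_i)-mR$. Since also $p_i(T)\ge0$, we have $p_i(T)\ge\tau_i$. Twice the buyer's payment is therefore
\begin{equation}\label{eq:first}
p_i(T)+R|T|\ \ge\ \tau_i+R\cdot\one[T\ne\emptyset].
\end{equation}

Let $s$ be the probability that $M_2$ sells anything. The event that nothing is sold before buyer $i$ has probability at least $1-s$. It is determined by the earlier buyers' valuations and prices, so it is independent of $\tau_i$. Multiply~\eqref{eq:first} by the indicator of this event, take expectations, and sum over $i$. The last terms add up to $R$ times the probability that some buyer makes a first purchase. Thus
\[
2\cdot\rev(\D,M_2)\ge(1-s)\cdot\tail+s\cdot R\ge\tail,
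\]
because $R\ge\tail$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Computational Aspects}\label{sec:comp}

Like~\cite{CCDHKR}, we take the ex ante solution as given, and it need not be optimal. Mechanism $M_1$ uses only the $m$ numbers $r_j$. Mechanism $M_2$ uses only $R$ and one sample of each $p_i$. From these, all prices are obtained in $O(nm)$ arithmetic operations. If the valuations and ex ante pricings have explicitly listed finite supports, then computing the $r_j$ takes one demand query for each pair $(v_i,p_i)$ in the supports. No further queries are needed.

\section{Related Work}\label{sec:related}

\paragraph{Ex ante revenue and buy-many mechanisms.}
Alaei~\cite{Alaei} developed the ex ante relaxation as a reduction from many buyers to one. Chawla, Teng and Tzamos~\cite{CTT} approximated the single-buyer buy-many revenue by randomly scaled item prices. Chawla, Rezvan, Teng and Tzamos~\cite{CRTT} introduced the multi-buyer benchmark, and gave a $2$-approximation to $\earev(\D,\ip)$ for unit-demand and additive buyers.

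The closest work is~\cite{CCDHKR}, to which the $O(\log m)$ bound is due. We know of no other proof of it. We keep two ideas from that paper: inequality~\eqref{eq:support}, and collecting very large payments by a separate pricing that halves the high prices and is analyzed while all items remain. Truncating payments instead of classifying prices shortens the second step. Splitting off a tail is a common device in revenue maximization; see, for example, Li and Yao~\cite{LY}.

\paragraph{Random prices and markups.}
Balcan, Blum and Mansour~\cite{BBM} showed that one random price extracts a logarithmic fraction of a buyer's value. Chakraborty, Huang and Khanna~\cite{CHK} used prices that vary between buyers to obtain polylogarithmic guarantees for subadditive buyers under limited supply. Awerbuch, Azar and Meyerson~\cite{AAM} combined an online welfare algorithm with random prices so that the two losses add rather than multiply. Blum, Gupta, Mansour and Sharma~\cite{BGMS} extended this to combinatorial buyers and production costs. Mechanism $M_1$ follows the same principle in a Bayesian setting.

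\paragraph{Prophet inequalities.}
Crediting a sold item through its price, and an unsold item through the buyers' utilities, is the argument of Feldman, Gravin and Lucier~\cite{FGL} for the welfare of fractionally subadditive (XOS) buyers. Its single-item form, which we use at the end of Section~\ref{sec:tail}, goes back to Samuel-Cahn~\cite{SC}. Our contribution is to observe that, by~\eqref{eq:support}, the ex ante prices can play the role of the XOS supporting prices. With a random markup, this accounting then replaces contention resolution altogether.

\section{Conclusion and Open Problems}\label{sec:concl}

Two explicit, non-adaptive pricings suffice for the $O(\log m)$ approximation. We have not improved its order of growth. The lower bound in~\cite{CCDHKR} is $\Omega(\sqrt{\log m})$, and our argument does not close this gap. It also leaves open whether Corollary~\ref{cor:bm} holds with a single logarithm.

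\appendix
\section{Contention Resolution from Markups}\label{sec:ocrs}

In this appendix $\D$ is the distribution of a single buyer. An $\alpha$-OCRS in the sense of~\cite{CCDHKR} is given caps $x\in[0,1]^m$ and a random set $S$ of available items. It must price $S$ so that each item $j$ is sold with probability at most $x_j$. It must also earn a $1/\alpha$ fraction of the expected revenue that the best random pricing $p$ obeying the caps collects on the items of $S$, when $p$ is offered on all of $[m]$. That revenue is at least $\min_j\Pr[j\in S]$ times the total revenue of $p$.

\subsection{Upper Bound}

It suffices to treat each realization of $(p,S)$ and then average. The next proposition does this, and recovers the $O(\log m+\log\Gamma)$ guarantee of~\cite[Sections~3 and~4]{CCDHKR}. The use of Lagrangian costs follows~\cite{CRTT}.

\begin{proposition}\label{prop:ocrs}
Let a subadditive buyer $v\sim\D$ demand $A$ from $[m]$ at fixed prices $p$, and let $y_j=\Pr[j\in A]$. Let $S$ be a nonempty set of items with $p_j>0$ and $y_j>0$; other items contribute no revenue and can be withheld. Put
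\[
W=\sum_{j\in S}p_jy_j,\qquad\Gamma=\frac{\max_{j\in S}p_j}{\min_{j\in S}p_j},\qquad y_{\min}=\min_{j\in S}y_j.
\]
Then some random item pricing of $S$ sells each $j$ with probability at most $y_j$ and earns at least $W/\alpha$, where $\alpha=O\big(\log(2m)+\log\min\{\Gamma,1/y_{\min}\}\big)$.
\end{proposition}

\begin{proof}
All vectors below are indexed by $S$. Set
\[
\eps=\frac{W}{2\sum_{j\in S}y_j},\qquad K=m\max_{j\in S}p_j,\qquad L=1+\lceil\log_2(K/\eps)\rceil.
\]
We have $W\ge\min_jp_j\cdot\sum_jy_j$ and $W\ge\max_jp_j\cdot y_{\min}$. Hence $K/\eps\le2m\min\{\Gamma,m/y_{\min}\}$.

Fix any $c\ge0$, and offer $S$ at the prices $c_j+2^k\eps$, with $k$ uniform in $\{0,\dots,L-1\}$. Let $z$ be the vector of sale probabilities and $\rho$ the expected revenue. Apply Claim~\ref{c:doubling} and~\eqref{eq:support} with $B=A\cap S$. Since $p(B)\le K\le2^{L-1}\eps$, the expected markup satisfies
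\[
\rho-c\cdot z\ge\frac1L\E\big[p(B)-c(B)-\eps|B|\big]=\frac{W/2-c\cdot y}{L}\ge\frac W{2L}-c\cdot y.
\]
The pairs $(z,\rho)$ achieved by finite mixtures of pricings form a convex set. Offering nothing satisfies $z\le y$ strictly in every coordinate. So Slater's condition holds, and Lagrangian duality over this set gives
\[
\sup\{\rho:z\le y\}=\inf_{c\ge0}\ \sup_{(z,\rho)}\{\rho+c\cdot(y-z)\}\ge\frac W{2L}.
\]
We may therefore take $\alpha=3L$.
\end{proof}

\subsection{Lower Bound}

Informal Theorem~1 of~\cite{CCDHKR} describes an $O(\log m)$-OCRS under the condition $x_j\ge1/\mathrm{poly}(m)$. Proposition~\ref{prop:ocrs} gives this when the condition holds for the actual sale probabilities $y_j$ of each realized pricing. It is not enough to impose it on caps that may be slack, as the following variant of the example in~\cite[Appendix~D]{CCDHKR} shows. Their main theorem is unaffected.

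\begin{proposition}
There are a distribution over XOS valuations and a random set $S$, containing each item with probability at least $1/2$, for which every $\alpha$-OCRS with caps $x=(1,\dots,1)$ has $\alpha=\Omega(\sqrt m)$.
\end{proposition}

\begin{proof}
The items are $1,\dots,k,a,b$, so $m=k+2$. Let $\delta=1/\sqrt k$. The set $S$ omits one of $a$ and $b$, chosen uniformly. Draw $h\in[k]$ with probability $2^{-h}$; with the remaining probability the valuation is zero. Independently, let $Q\subseteq[k]$ contain each element independently with probability $\delta$. The valuation is
\[
v(T)=2^h\max\big\{\one[h\in T]+2|T\cap\{a,b\}|,\ \ 4\cdot\one[T\cap Q\ne\emptyset]\big\}.
\]
It is a maximum of additive functions, and hence XOS and subadditive.

With all items available, price $a$ and $b$ at zero and item $j\in[k]$ at $2^{j-1}$. The set $\{h,a,b\}$ has utility $4.5\cdot2^h$, whereas sets without $h$ have value at most $4\cdot2^h$. So the buyer takes $h$, and the revenue is at least $k/2$.

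Now remove $a$ or $b$, and consider any prices $q$. Every set is worth at most $4\cdot2^h$, and $q_j\Pr[4\cdot2^h\ge q_j]\le8$ for every $j$. So the remaining item of $\{a,b\}$ earns at most $8$, and sales of items in $Q$ earn at most $8\delta k$ in total.

The only other possible source of revenue is selling $h\notin Q$ at a positive price. Then $h$ has positive marginal value, so the purchased set misses $Q$ and is worth at most $3\cdot2^h$. Moreover $q_h\le2^h$, and no $j\in Q$ has $q_j<2^h$, since $\{j\}$ would then be preferred. Let $U=\{j\in[k]:q_j\le2^j\}$. It follows that $h\in U$ and that $Q$ misses every smaller element of $U$. The $\ell$-th smallest element of $U$ therefore earns at most $(1-\delta)^{\ell-1}$ from such sales, for a total of at most $1/\delta$.

Thus every pricing of $S$ earns at most $8+9\sqrt k$, while an $\alpha$-OCRS must earn at least $k/(4\alpha)$.
\end{proof}

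\end{document}
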